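\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Harmonic inputs and corrupted data]{Harmonic inputs for the Calder\'on
problem with corrupted data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Caro and Garcia showed that one realization of a Dirichlet-to-Neumann map
corrupted by white noise determines the conductivity and its normal derivative
on the boundary. We give a short self-contained proof of their reconstruction
formulas and convergence rates. The inputs are traces of explicit harmonic
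functions, so that one energy estimate controls the signal and Green's formula
decorrelates the noise. The proof also recovers the conductivity at every point
of a Lipschitz boundary, and it improves both rates.
\end{abstract}

\maketitle

\section{Introduction}

The problem posed by Calder\'on \cite{Ca} in 1980 asks for the conductivity of
a body in terms of voltages and currents on its surface. The body is a bounded
Lipschitz domain $D\subset\R^d$, $d\ge2$, and the conductivity is a bounded
function $\gamma\ge\gamma_0>0$. A voltage $f\in H^{1/2}(\partial D)$ generates
the potential $u\in H^1(D)$ determined by
\begin{equation}\label{pb:BVP}
\nabla\cdot(\gamma\nabla u)=0\ \text{ in }D,\qquad u|_{\partial D}=f.
\end{equation}
The Dirichlet-to-Neumann map $\Lambda_\gamma$ is defined by the pairing
\begin{equation}\label{id:DN}
\int_{\partial D}\Lambda_\gamma f\,g=\int_D\gamma\nabla u\cdot\nabla G,
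\end{equation}
where $G\in H^1(D)$ is any function with trace $g$. We write $\Lambda$ for this
map when $\gamma\equiv1$.

Caro and Garcia \cite{CG} modelled measurement errors as follows. Take an
orthonormal basis $\{e_n:n\in\N\}$ of $L^2(\partial D)$ for the product
$(f|g)=\int_{\partial D}f\overline g$, and independent centred complex Gaussian
variables $\{X_\alpha:\alpha\in\N^2\}$ on a probability space
$(\Omega,\mathcal H,\PP)$, with $\E|X_\alpha|^2=1$ and $\E X_\alpha^2=0$. The
corrupted data are
\[
\cN_\gamma(f,g)=\int_{\partial D}\Lambda_\gamma f\,g
+\sum_{\alpha\in\N^2}(f|e_{\alpha_1})(g|e_{\alpha_2})X_\alpha .
\]
They proved four theorems on boundary reconstruction from one realization of
$\cN_\gamma$. The purpose of this paper is to prove all four more simply. We
keep their numbering. The inputs in the statements are given by
\eqref{def:vN} and \eqref{def:vt} below, and they do not depend on $\gamma$.

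\begin{theorem}\label{th:1}\sl
Let $D\subset\R^d$, $d\ge2$, be a bounded Lipschitz domain and let
$\gamma\in C^{0,1}(\overline D)$. For every $P\in\partial D$ there is an
explicit sequence $\{f_N:N\ge1\}$ in $H^{1/2}(\partial D)$ for which, almost
surely,
\[
\lim_{N\to\infty}\cN_\gamma(f_N,\overline{f_N})=\gamma(P).
\]
\end{theorem}

In \cite{CG} this is obtained for almost every $P$. The rate of convergence
needs no further hypothesis.

\begin{theorem}\label{th:2}\sl
In the setting of Theorem \ref{th:1},
\begin{equation}\label{es:mse1}
\E\,\big|\cN_\gamma(f_N,\overline{f_N})-\gamma(P)\big|^2\le C^2N^{-2},
\end{equation}
where $C$ depends only on $d$, $D$, $\gamma_0$ and an upper bound for
$\|\gamma\|_{C^{0,1}(\overline D)}$. In particular, for $\theta\in(0,1)$ and
$\epsilon>0$,
\[
\PP\big\{|\cN_\gamma(f_N,\overline{f_N})-\gamma(P)|\le
CN^{-\theta/(1+\theta)}\big\}\ge1-\epsilon
\qquad\forall\,N\ge\epsilon^{-(1+\theta)/2}.
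\]
\end{theorem}

The last inequality is proved in \cite{CG} for $C^{1,\theta}$ boundaries and
$N\ge c\,\epsilon^{-(1+\theta)/(1-\theta)}$. Since only $\epsilon<1$ matters,
Theorem \ref{th:2} contains that statement with $c=1$.

Once $\gamma|_{\partial D}$ is known, the first derivatives are found by
averaging over the frequency of the input.

\begin{theorem}\label{th:3}\sl
Let $D\subset\R^d$, $d\ge2$, be a bounded $C^{1,1}$ domain and let
$\gamma\in C^{1,1}(\overline D)$. Let $P\in\partial D$, let $\nu_P$ be the
outward unit normal at $P$, and let $\tau_P$ be any unit tangent vector at $P$.
There is an explicit family $\{f_t:t\ge1\}$ in $H^{1/2}(\partial D)$ with the
following property. If $\theta\in(0,1)$, $T_N=N^{3+3\theta/2}$ and
\[
Y_N=\frac1{T_N}\int_{T_N}^{2T_N}\Big[
\cN_\gamma(f_{t^2},\overline{f_{t^2}}/\gamma)
-\int_{\partial D}\Lambda f_{t^2}\,\overline{f_{t^2}}\,\Big]\,dt,
\]
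then, almost surely,
\[
\lim_{N\to\infty}Y_N=\ell_P:=
\frac{-\partial_{\nu_P}\gamma(P)+i\tau_P\cdot\nabla\gamma(P)}{\gamma(P)}.
\]
\end{theorem}

The integrand is continuous in $t$ with values in $L^2(\Omega)$, and the
integral is taken in that space. By Fubini's theorem, it agrees almost surely
with the pathwise integral of any jointly measurable version.

The sign in $\ell_P$ requires a comment. The arXiv version of \cite{CG} has
$+\partial_{\nu_P}\gamma$ and calls $\nu_P$ outward. However, the vector used
in the proof there is a positive multiple of $(-\nabla\phi,1)$, for a domain
lying above the graph of $\phi$, and so it points inward. Theorem \ref{th:3} is
the same statement with the orientation corrected. Remark \ref{rem:sign} shows
that the other sign is impossible, whatever the inputs.

\begin{theorem}\label{th:4}\sl
In the setting of Theorem \ref{th:3},
\begin{equation}\label{es:mse2}
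\E\,|Y_N-\ell_P|^2\le C^2T_N^{-1},
\end{equation}
where $C$ depends only on $d$, $D$, $\gamma_0$ and an upper bound for
$\|\gamma\|_{C^{1,1}(\overline D)}$. In particular, for $\epsilon>0$,
\[
\PP\big\{|Y_N-\ell_P|\le CN^{-\theta}\big\}\ge1-\epsilon
\qquad\forall\,N\ge\epsilon^{-1/2}.
\]
\end{theorem}

In \cite{CG} the variance bound is of order $T_N^{-2/3}$ and the range is
$N>c\,\epsilon^{-1/(1-\theta)}$, so that result is also contained in ours.

The proofs in \cite{CG} flatten the boundary and use the truncated exponentials
of Brown \cite{Br} and Brown and Salo \cite{BS}. These are approximate
solutions, and their analysis takes three lemmas from those papers together with
Hardy's inequality. The noise is then filtered by estimating an oscillatory
integral. Caro, Lai, Lin and Zhou \cite{CLLZ} adapted this scheme to the Maxwell
and Lam\'e systems, replacing Hardy's inequality by a duality argument in the
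Maxwell case. Caro and Mero\~no \cite{CM} developed a version for
pseudodifferential operators, which corresponds to smooth $D$ and $\gamma$.

Here the inputs are traces of functions that are exactly harmonic. The
comparison with the solution of \eqref{pb:BVP} is then a one-line energy
identity. We normalize each function by its own norm over the known domain $D$,
so no leading term has to be computed. Finally, the inputs in Theorem
\ref{th:3} satisfy $\Lambda f_t=tf_t+\cO(t^{1/2})$ in $L^2(\partial D)$. They
are therefore almost orthogonal, for the familiar reason that approximate
eigenvectors of a symmetric operator are, and this filters the noise. No
flattening, Hardy inequality, duality estimate or oscillatory integral is
needed.

The harmonic functions themselves are of known types. Solutions with a pole
approaching the boundary from outside were used for boundary determination by
Alessandrini \cite{Al}, and Section \ref{sec:2} follows his idea. Dos Santos
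Ferreira, Kenig, Sj\"ostrand and Uhlmann \cite{DKSU} combined Calder\'on's
exponentials with inversion in an exterior tangent ball, as we do in Section
\ref{sec:3}; see \cite{IINSU,Ik} for related functions. The averaging and the
identity \eqref{id:CG} come from \cite{CG}, and the description
\eqref{id:noise} of the noise comes from \cite{CM}. Our contribution is to
observe that with these inputs the whole argument becomes elementary. For
boundary determination from exact data, see also \cite{KV,SU,Na,NT}, and for
interior reconstruction under small white noise, see \cite{AN}.

Theorems \ref{th:1} and \ref{th:2} are proved in Section \ref{sec:2}, and
Theorems \ref{th:3} and \ref{th:4} in Section~\ref{sec:3}.

\section{Recovering the boundary values of the conductivity}\label{sec:2}

Throughout the paper we translate $P$ to the origin. We write $\|\cdot\|$ for
the norm of $L^2(D)$ and $\|\cdot\|_\partial$ for that of $L^2(\partial D)$. The
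constants in $\lesssim$ and $\cO$ have the dependence stated in the theorem
being proved. Our harmonic functions come from the Kelvin transform: if $U$ is
harmonic in $\R^d$, then $|y|^{2-d}U(y/|y|^2)$ is harmonic in
$\R^d\setminus\{0\}$.

In this section $D$ and $\gamma$ are Lipschitz. We begin with the energy
estimate.

\begin{lemma}\label{lem:energy}\sl
Let $v\in H^1(D)$ be harmonic with trace $f$, and let $u$ solve \eqref{pb:BVP}.
Then
\begin{gather}
\|\nabla(u-v)\|\lesssim\big\||x|\nabla v\big\|,\label{es:energy}\\
\int_{\partial D}\Lambda_\gamma f\,\overline f
=\gamma(0)\|\nabla v\|^2
+\cO\big(\|\nabla v\|\,\big\||x|\nabla v\big\|\big).\label{id:signal1}
\end{gather}
\end{lemma}

\begin{proof}
The function $w=u-v$ lies in $H^1_0(D)$, so
$\int_D\gamma\nabla u\cdot\nabla\overline w
=\int_D\nabla v\cdot\nabla\overline w=0$. Hence
\[
\int_D\gamma|\nabla w|^2
=-\int_D(\gamma-\gamma(0))\nabla v\cdot\nabla\overline w .
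\]
Since $|\gamma(x)-\gamma(0)|\lesssim|x|$, the Cauchy--Schwarz inequality gives
\eqref{es:energy}, and in particular $\|\nabla u\|\lesssim\|\nabla v\|$. The
orthogonality of $\nabla v$ and $\nabla w$ also gives
\begin{equation}\label{id:orth}
\int_D\nabla u\cdot\nabla\overline v=\|\nabla v\|^2
=\int_{\partial D}\Lambda f\,\overline f .
\end{equation}
By \eqref{id:DN} with $G=\overline v$, the error in \eqref{id:signal1} is
therefore $\int_D(\gamma-\gamma(0))\nabla u\cdot\nabla\overline v$, and we apply
Cauchy--Schwarz again.
\end{proof}

We use two elementary properties of bounded Lipschitz domains. The first is the
cone condition: there are $\rho,\kappa\in(0,1)$ depending only on $D$, and a
unit vector $\xi$ depending on $P$, such that
\begin{equation}\label{in:cone}
B(h\xi,\kappa h)\subset D,\qquad
B(-h\xi,\kappa h)\cap\overline D=\emptyset\qquad(0<h\le\rho).
\end{equation}
The second is that, for every nonincreasing $\Phi\ge0$,
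\begin{equation}\label{es:surface}
\int_{\partial D}\Phi(|x|)\lesssim\int_{\R^{d-1}}\Phi(|x'|)\,dx'.
\end{equation}
Indeed, finitely many Lipschitz graphs cover $\partial D$, and the orthogonal
projection onto the base of each graph does not increase distances.

Let $H(y)=y_1y_2/|y|^{d+2}$, the Kelvin transform of $y_1y_2$. It is homogeneous
of degree $-d$. With $h=\rho/N$, we define
\begin{equation}\label{def:vN}
v_N(x)=\frac{H(x+h\xi)}{\|\nabla H(\cdot+h\xi)\|},\qquad
f_N=v_N|_{\partial D}.
\end{equation}
Thus $v_N$ is harmonic near $\overline D$ and $\|\nabla v_N\|=1$.

\begin{lemma}\label{lem:pole}\sl
We have $\big\||x|\nabla v_N\big\|\lesssim N^{-1}$ and
$\|f_N\|_\partial^2\lesssim N^{-1}$.
\end{lemma}

\begin{proof}
The interior ball in \eqref{in:cone} and homogeneity give
\[
\|\nabla H(\cdot+h\xi)\|^2\ge h^{-d-2}\int_{B(2\xi,\kappa)}|\nabla H|^2
\gtrsim h^{-d-2},
\]
because the last integral is a positive continuous function of the unit vector
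$\xi$. The exterior ball gives $|x+h\xi|\ge\kappa h$ on $\overline D$, and hence
$|x+h\xi|\gtrsim|x|+h$ there. Consequently
\[
|v_N(x)|^2+|x|^2|\nabla v_N(x)|^2\lesssim h^{d+2}(|x|+h)^{-2d}
\qquad(x\in\overline D).
\]
The right-hand side has integral $\cO(h^2)$ over $\R^d$ and, by
\eqref{es:surface}, integral $\cO(h)$ over $\partial D$.
\end{proof}

We turn to the noise. Write $(f\otimes g)(x,z)=f(x)g(z)$. The $X_\alpha$ are
orthonormal in $L^2(\Omega)$, so $e_{\alpha_1}\otimes e_{\alpha_2}\mapsto
X_\alpha$ extends to a linear isometry
$W:L^2(\partial D\times\partial D)\to L^2(\Omega)$, and
\begin{equation}\label{id:noise}
\cN_\gamma(f,g)=\int_{\partial D}\Lambda_\gamma f\,g+W(f\otimes g).
\end{equation}

\begin{proof}[Proof of Theorems \ref{th:1} and \ref{th:2}]
Let $Z_N=\cN_\gamma(f_N,\overline{f_N})-\gamma(0)$. By \eqref{id:signal1},
\eqref{id:noise} and Lemma \ref{lem:pole},
\[
Z_N=W(f_N\otimes\overline{f_N})+\cO(N^{-1}),\qquad
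\E\,|W(f_N\otimes\overline{f_N})|^2=\|f_N\|_\partial^4\lesssim N^{-2}.
\]
This proves \eqref{es:mse1}. It follows that $\sum_N|Z_N|^2$ has finite
expectation, so $Z_N\to0$ almost surely. By Chebyshev's inequality,
$\PP\{|Z_N|>CN^{-\theta/(1+\theta)}\}\le N^{-2/(1+\theta)}$, which is at most
$\epsilon$ in the stated range.
\end{proof}

\section{The first derivatives of the conductivity at the boundary}
\label{sec:3}

From now on $D$ and $\gamma$ are $C^{1,1}$, so that $b=\nabla\gamma/\gamma$ is
Lipschitz. We first express the signal in terms of a harmonic function alone.

\begin{lemma}\label{lem:signal}\sl
If $v\in H^1(D)$ is harmonic with trace $f$, then
\[
\int_{\partial D}\Big(\frac1\gamma\Lambda_\gamma-\Lambda\Big)f\,\overline f
=-b(0)\cdot\int_D\overline v\,\nabla v
+\cO\big(\|v\|\,\big\||x|\nabla v\big\|\big).
\]
\end{lemma}

\begin{proof}
By \eqref{id:DN} with $G=\overline v/\gamma$ and by \eqref{id:orth}, the
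left-hand side equals
\begin{equation}\label{id:CG}
\int_D\gamma\nabla u\cdot\nabla(\overline v/\gamma)
-\int_D\nabla u\cdot\nabla\overline v
=-\int_D\overline v\;b\cdot\nabla u .
\end{equation}
The difference
$b\cdot\nabla u-b(0)\cdot\nabla v=b\cdot\nabla(u-v)+(b-b(0))\cdot\nabla v$ has
norm $\lesssim\big\||x|\nabla v\big\|$ by \eqref{es:energy}.
\end{proof}

Since $D$ is $C^{1,1}$, its outward unit normal $\nu$ is Lipschitz, and there is
$\rho>0$ depending only on $D$ such that $B(-\rho\nu_P,\rho)\subset D$ and
$B(\rho\nu_P,\rho)\cap\overline D=\emptyset$. In orthonormal coordinates
$x=(x',x_d)$ with $x_d=-\nu_P\cdot x$, this reads
\begin{equation}\label{in:balls}
\{2\rho x_d>|x|^2\}\subset D,\qquad
\overline D\subset\{2\rho x_d\ge-|x|^2\}.
\end{equation}
Put $y=x-\rho\nu_P$, so that $\rho\le|y|\lesssim1$ on $\overline D$, and let
\[
\psi(x)=-\rho^2\,\frac{(\nu_P+i\tau_P)\cdot y}{|y|^2}-\rho,\qquad
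V_t(x)=|y|^{2-d}e^{t\psi(x)}.
\]
Because $(\nu_P+i\tau_P)\cdot(\nu_P+i\tau_P)=0$, the function $V_t$ is the
Kelvin transform of a harmonic exponential. It is therefore harmonic near
$\overline D$. The inputs of this section are
\begin{equation}\label{def:vt}
v_t=t^{-1/2}\,\frac{V_t}{\|V_t\|},\qquad f_t=v_t|_{\partial D}\qquad(t\ge1).
\end{equation}

\begin{lemma}\label{lem:packet}\sl
On $\overline D$ we have
\begin{equation}\label{es:gradient}
|\nabla v_t-t(\nu_P-i\tau_P)v_t|\lesssim(1+t|x|)|v_t| .
\end{equation}
Moreover,
\begin{equation}\label{es:norms}
\|(1+t|x|)v_t\|\lesssim1,\qquad
\|(1+t|x|)f_t\|_\partial\lesssim t^{1/2},\qquad
\|f_t\|_\partial\lesssim1 .
\end{equation}
\end{lemma}

\begin{proof}
Differentiation gives $\nabla v_t=\big(t\nabla\psi+(2-d)y/|y|^2\big)v_t$ and
$\nabla\psi(0)=\nu_P-i\tau_P$. As $\psi$ is smooth near $\overline D$, we have
$|\nabla\psi(x)-\nabla\psi(0)|\lesssim|x|$, and \eqref{es:gradient} follows.

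Next, $|y|^2=|x|^2+2\rho x_d+\rho^2$ and $-\nu_P\cdot y=x_d+\rho$, so
\[
\re\psi(x)=-\frac{\rho}{|y|^2}\,\big(|x|^2+\rho x_d\big).
\]
On the set $\{|x'|^2<\rho x_d<\rho^2/t\}$ we have
$|x|^2<2\rho x_d<2\rho^2/t$. Hence this set lies in $D$ by \eqref{in:balls}, and
$|V_t|\gtrsim1$ on it. Its volume is a constant times $t^{-(d+1)/2}$, so
$\|V_t\|^2\gtrsim t^{-(d+1)/2}$. The second inclusion in \eqref{in:balls} gives
$|x|^2+\rho x_d\ge\frac13(|x|^2+\rho|x_d|)$ on $\overline D$. Absorbing the
factor $1+t|x|^2$ in the exponential, we obtain, for some $c>0$ depending only
on $D$,
\begin{equation}\label{es:gauss}
(1+t|x|^2)|v_t(x)|^2\lesssim t^{(d-1)/2}e^{-ct(|x|^2+|x_d|)}
\qquad(x\in\overline D).
\end{equation}
The right-hand side has integral $\cO(t^{-1})$ over $\R^d$ and, by
\eqref{es:surface}, integral $\cO(1)$ over $\partial D$. Since
$(1+t|x|)^2\le2t(1+t|x|^2)$, this proves \eqref{es:norms}.
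\end{proof}

The same lemma shows that averaging removes the noise.

\begin{lemma}\label{lem:filter}\sl
For $T\ge1$,
\[
\E\,\Big|\frac1T\int_T^{2T}
W\big(f_{t^2}\otimes(\overline{f_{t^2}}/\gamma)\big)\,dt\Big|^2
\lesssim\frac1T .
\]
\end{lemma}

\begin{proof}
Let $r_t=\partial_\nu v_t-tf_t$. On $\partial D$ we have
$\nu\cdot(\nu_P-i\tau_P)=1+\cO(|x|)$. Thus \eqref{es:gradient} gives
$|r_t|\lesssim(1+t|x|)|f_t|$, and \eqref{es:norms} gives
$\|r_t\|_\partial\lesssim t^{1/2}$. Green's formula
$(\partial_\nu v_t|f_s)=(f_t|\partial_\nu v_s)$ now yields
\[
|t-s|\,|(f_t|f_s)|=|(f_t|r_s)-(r_t|f_s)|\lesssim t^{1/2}+s^{1/2}.
\]
Replace $t,s$ by $t^2,s^2$ and divide by $t+s$. Together with
$\|f_t\|_\partial\lesssim1$, this shows that
\[
|(f_{t^2}|f_{s^2})|\lesssim(1+|t-s|)^{-1}.
\]
The isometry $W$ commutes with the integral, and the factor
$1/\gamma\le1/\gamma_0$ does not depend on $t$. So the expectation in the
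statement is at most $\gamma_0^{-2}$ times
\[
\Big\|\frac1T\int_T^{2T}f_{t^2}\otimes\overline{f_{t^2}}\,dt
\Big\|_{L^2(\partial D\times\partial D)}^2
=\frac1{T^2}\int_T^{2T}\!\!\int_T^{2T}|(f_{t^2}|f_{s^2})|^2\,ds\,dt
\lesssim\frac1T .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems \ref{th:3} and \ref{th:4}]
By \eqref{es:gradient} we have $|\nabla v_t|\lesssim t|v_t|$. Since
$\|v_t\|=t^{-1/2}$, Lemma \ref{lem:packet} and Cauchy--Schwarz give
\[
\big\||x|\nabla v_t\big\|\lesssim1,\qquad
\int_D\overline{v_t}\,\nabla v_t=\nu_P-i\tau_P+\cO(t^{-1/2}).
\]
As $\ell_P=-b(0)\cdot(\nu_P-i\tau_P)$, Lemma \ref{lem:signal} and
\eqref{id:noise} show that
\[
\cN_\gamma(f_{t^2},\overline{f_{t^2}}/\gamma)
-\int_{\partial D}\Lambda f_{t^2}\,\overline{f_{t^2}}
=\ell_P+\cO(t^{-1})+W\big(f_{t^2}\otimes(\overline{f_{t^2}}/\gamma)\big).
\]
Averaging over $[T_N,2T_N]$ and applying Lemma \ref{lem:filter}, we get
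\eqref{es:mse2}. Hence $\sum_N|Y_N-\ell_P|^2$ has finite expectation, and
$Y_N\to\ell_P$ almost surely. By Chebyshev's inequality,
$\PP\{|Y_N-\ell_P|>CN^{-\theta}\}\le N^{2\theta}/T_N\le N^{-2}$, which is at
most $\epsilon$ in the stated range.
\end{proof}

We end with two remarks, which are not used in the proofs.

\begin{remark}\label{rem:sign}
The sign of the normal derivative in Theorem \ref{th:3} is forced. Let $D$ be
the unit ball and $\gamma=(1+|x|^2)/2$. Then $\gamma\le1$ in $D$ and
$\gamma=\partial_\nu\gamma=1$ on $\partial D$. By Dirichlet's principle,
$\int_{\partial D}\Lambda_\gamma f\,\overline f\le
\int_{\partial D}\Lambda f\,\overline f$ for every $f$. For any deterministic
family of inputs, $Y_N$ is thus a nonpositive number plus a symmetric random
variable. So $\PP\{\re Y_N\le0\}\ge1/2$ for all $N$, and $Y_N$ cannot converge
almost surely to $+1$.
\end{remark}

\begin{remark}
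The inputs in \cite{CG} are supported near $P$, although the statements there do
not require it. Ours can be localized as well. Fix a smooth cutoff $\chi$ equal
to $1$ near $P$. In Section \ref{sec:2} we have $\|v_N\|_{H^1(D)}\lesssim1$ and
$\|(1-\chi)v_N\|_{H^1(D)}\lesssim N^{-1-d/2}$. In this section we have
$\|v_t\|_{H^1(D)}\lesssim t^{1/2}$, while $\|(1-\chi)v_t\|_{H^1(D)}$ is
exponentially small by \eqref{es:gauss}. All the bilinear forms involved are
bounded from $H^{1/2}(\partial D)\times H^{1/2}(\partial D)$ to $L^2(\Omega)$.
Hence the four theorems also hold for the inputs $\chi f_N$ and $\chi f_t$, with
$C$ depending in addition on $\chi$.
\end{remark}

\end{document}
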